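\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[$A_p$ growth of Calder\'on--Zygmund operators]{Lorentz norms, towers, and the $A_p$ growth of Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

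\begin{document}

\begin{abstract}
For a Calder\'on--Zygmund operator $T$, let $\Phi_T(Q)$ be the supremum of its norms on $L^2(w)$ over $[w]_{A_2}\le Q$. The $A_2$ theorem gives $\Phi_T(Q)\lesssim Q$, which is optimal for the class but not for each of its members. We determine $\Phi_T$ for every $T$, up to a logarithmic factor. It is $Q^{1/2}$ times an unweighted Lorentz norm, of index $(1+1/Q,2)$, obtained by testing $T$ and its transpose on indicator functions. There is a corresponding formula in $L^p(w)$ for all $1<p<\infty$. It follows that the $A_2$ theorem is sharp for a given operator if and only if its unweighted $L^p$ norms grow at the maximal rate. For smooth kernels whose $L^p$ norms grow with exponent $\gamma$, the $A_2$ exponent lies between $\max(\frac12,\gamma)$ and $\frac12(1+\gamma)$, and both values occur. For convolution operators the formula reduces to an $\ell^2$ sum of the classical size and cancellation quantities of the kernel over $Q$ disjoint annuli.
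\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Calder\'on--Zygmund operator is a bounded linear operator on $L^2(\R^n)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f$, where, for some $0<\delta\le1$,
\begin{equation}\label{eq:kernel}
|K(x,y)|\le\frac{C}{|x-y|^n},\qquad
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{C|x-x'|^\delta}{|x-y|^{n+\delta}}
\end{equation}
whenever $|x-x'|\le\frac12|x-y|$. After the work of Buckley \cite{Bu93} on the maximal function and of Petermichl \cite{Pe07} on the Hilbert transform, Hyt\"onen \cite{Hy12} proved that all such operators satisfy
\begin{equation}\label{eq:A2}
\|T\|_{L^p(w)}\lesssim[w]_{A_p}^{\max(1,\,p'-1)},\qquad1<p<\infty .
\end{equation}
Short proofs by sparse domination are in \cite{La17,Le16}.

Lower bounds for a particular operator come from examples or from extrapolation. Building on Fefferman and Pipher \cite{FP97}, Luque, P\'erez and Rela \cite{LPR15} showed that the $A_2$ exponent of an operator is at least the exponent of growth of its unweighted $L^p$ norms as $p\to1$ or $p\to\infty$; see also \cite{FN19}. This proves that \eqref{eq:A2} is sharp for the Hilbert and Riesz transforms. It gives no upper bound for an operator whose $L^p$ norms grow more slowly.

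\subsection{The growth of a fixed operator}
For $Q\ge1$ put
\[
\Phi_{T,p}(Q)=\sup\{\|T\|_{L^p(w)}:[w]_{A_p}\le Q\},\qquad\Phi_T=\Phi_{T,2}.
\]
Chung \cite{Ch26} recently studied the dyadic version of $\Phi_T$ for a paraproduct with a fixed symbol. Its growth lies between $Q^{1/2}$ and Beznosova's linear bound \cite{Be08}, and he asked what decides its position in this range. He found the answer for several families of symbols, among them those with monotone coefficients along a chain of intervals, and obtained partial bounds in general. In related work, Stockdale, Villarroya and Wick \cite{SVW} proved sparse bounds with small coefficients for the tails of compact operators, and Mair, Ram\'irez and Stockdale \cite{MRS} found the weak-type growth of commutators with the symbol $\log|x|$.

We treat Chung's question for arbitrary Calder\'on--Zygmund operators. If $K=0$, then $T$ is a multiplication operator and its norm does not depend on $w$. \emph{We assume throughout that $K$ is not identically zero.}

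Our answer involves only Lebesgue measure and the kernel. For a compact set $E$ with $|E|>0$, define
\[
\N_E(x)=\sup\big\{|T\1_E(z)|:|z-x|\le\tfrac12\dist(x,E)\big\}\quad(x\notin E),\qquad\N_E=0\text{ on }E .
\]
We use the Lorentz quasi-norms $\|h\|_{s,r}=\big(\int_0^\infty(t\,|\{|h|>t\}|^{1/s})^r\frac{dt}t\big)^{1/r}$. For $D\ge1$ and $1<r<\infty$ let
\begin{equation}\label{eq:Theta}
\Theta_{T,r}(D)=\sup_E\frac{\|\N_E\|_{s,r}}{|E|^{1/s}},\qquad s=1+\frac1D .
\end{equation}
Finally, with $T^t$ the transpose of $T$, let
\[
\Gamma_{T,p}(Q)=Q^{1/p}\big(\Theta_{T,p}(Q^{p'-1})+\Theta_{T^t,p'}(Q)\big).
\]

\subsection{Main results}

\begin{theorem}\label{thmA}
Let $T$ be a Calder\'on--Zygmund operator, let $1<p<\infty$, and fix a sufficiently large constant $A\ge A_0(n,p)$. For all $Q\ge1$,
\begin{equation}\label{eq:main}
c\,\Gamma_{T,p}(Q)\le\Phi_{T,p}(AQ)\le C\,\Gamma_{T,p}(Q)\log^4\Big(e+\frac{Q^{\max(1,\,p'-1)}}{\Gamma_{T,p}(Q)}\Big),
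\end{equation}
where $c,C>0$ do not depend on $Q$.
\end{theorem}

The logarithm is $O(\log(e+Q))$, so the theorem gives the exact $A_p$ exponent of each operator. Moreover, it is the logarithm of the gain over \eqref{eq:A2}, and so it is bounded when there is no gain. This lets us decide for which operators the $A_2$ theorem is sharp. Write
\[
\mathfrak n_T(Q)=\|T\|_{L^{1+1/Q}}+\|T\|_{L^{1+Q}},\quad
\alpha(T)=\limsup_{Q\to\infty}\frac{\log\Phi_T(Q)}{\log Q},\quad
\gamma(T)=\limsup_{Q\to\infty}\frac{\log\mathfrak n_T(Q)}{\log Q}.
\]
Call $K$ \emph{smooth} if $|\partial_x^\beta K|+|\partial_y^\beta K|\le C_\beta|x-y|^{-n-|\beta|}$ for all $\beta$.

\begin{theorem}\label{thmB}
\textup{(i)} For every Calder\'on--Zygmund operator and a sufficiently large constant $A$,
\begin{equation}\label{eq:converse}
\frac{\mathfrak n_T(Q)}Q\lesssim\frac{\Phi_T(AQ)}Q\lesssim\Big(\frac{\mathfrak n_T(Q)}Q\Big)^{\frac{\delta}{4(n+\delta)}}.
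\end{equation}
Hence $\Phi_T(Q)\simeq Q$ if and only if $\mathfrak n_T(Q)\simeq Q$, and $\Phi_T(Q)=o(Q)$ if and only if $\mathfrak n_T(Q)=o(Q)$.

\textup{(ii)} If $K$ is smooth, then
\begin{equation}\label{eq:alpha}
\alpha(T)=\frac12+\limsup_{s\downarrow1}\frac1{\log s'}\log\sup_E\frac{\|T\1_E\|_{s,2}+\|T^t\1_E\|_{s,2}}{|E|^{1/s}},
\end{equation}
and
\begin{equation}\label{eq:range}
\max\big(\tfrac12,\gamma(T)\big)\le\alpha(T)\le\tfrac12\big(1+\gamma(T)\big).
\end{equation}
For each value of $\gamma(T)$ in $(0,1)$, both ends of \eqref{eq:range} are attained.
\end{theorem}

The first inequality in \eqref{eq:converse} is the extrapolation bound of \cite{FP97,LPR15}, and the second is a converse to it. By part (ii), the growth of the $L^p$ norms does not determine $\alpha(T)$ below the linear rate, whereas the Lorentz norms do.

For convolution kernels $K(x,y)=K(x-y)$ we can evaluate \eqref{eq:Theta}. The classical size and cancellation conditions say that
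\[
\nu(a,b)=\sup_{a\le|z|\le b}|z|^n|K(z)|+\Big|\int_{a<|z|<b}K(z)\,dz\Big|
\]
is bounded. Let $V_r(D)$ be the supremum of $\big(\sum_{j=1}^N\nu(a_j,b_j)^r\big)^{1/r}$ over $N\le D$ and over all radii with $0<2a_j\le b_j\le a_{j+1}$.

\begin{theorem}\label{thmC}
If $T$ has a convolution kernel, then for $1<p<\infty$ and $Q\ge2$,
\[
(\log Q)^{-3}\lesssim\frac{\Phi_{T,p}(Q)}{Q^{1/p}\big(V_p(Q^{p'-1})+V_{p'}(Q)\big)}\lesssim(\log Q)^7 .
\]
\end{theorem}

For $p=2$ the growth is thus $Q^{1/2}V_2(Q)$, up to logarithms. This parallels the formula $Q^{1/2}(\sum_{k<Q}c_k^2)^{1/2}$ of \cite{Ch26} for monotone chains.

\subsection{The method}
The lower bound in \eqref{eq:main} comes from a weight built out of $M\1_E$. The main work is in the upper bound. We split $\langle Tf,g\rangle$ into the terms of a sparse form, but keep the actual coefficient of each term instead of replacing it by a constant. We then show that the $p$-th powers of these coefficients satisfy a Carleson condition with respect to a majorant of $f$, and that their $p'$-th powers satisfy one with respect to a majorant of $g$. If either condition failed, many large terms would be nested in what we call a tower. From a tower we construct one set $E$ for which $\N_E$ is large at many different heights, contradicting \eqref{eq:Theta}.

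Several ingredients are borrowed. The stopping time uses Lerner's grand maximal truncation \cite{Le16}, and Whitney cubes as in \cite{CCDO}. The random selection in Lemma~\ref{lem:decouple} is the usual decoupling device, as in \cite{BT87}. The passage to a uniform subset of a tree adapts a pigeonholing argument of Bourgain \cite{Bo10}. The gain for sparse forms with a small weighted packing constant underlies the mixed bounds of \cite{HL12}, and is used in \cite{Ch26} for symbols supported on few scales.

\subsection*{Organization}
Section~\ref{sec:prelim} collects known facts and three lemmas. The lower bound is proved in Section~\ref{sec:lower}. Towers are studied in Section~\ref{sec:towers}, and Section~\ref{sec:upper} completes the proof of Theorem~\ref{thmA}. Theorems~\ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec:unweighted} and~\ref{sec:conv}. Section~\ref{sec:concl} describes what is left open.

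\section{Preliminaries}\label{sec:prelim}

We use the maximum norm on $\R^n$. Cubes are parallel to the axes, $\ell(I)$ is the side of $I$, and $aI$ is its concentric dilate. We write $u(I)=\int_Iu$ and $\avg u_I=u(I)/|I|$. The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $M$ is the maximal operator over cubes. For $w\in A_p$ we put $\sigma=w^{1-p'}$, so that $[w]_{A_p}=\sup_I\avg w_I\avg\sigma_I^{p-1}$ and
\begin{equation}\label{eq:dual}
[\sigma]_{A_{p'}}=[w]_{A_p}^{p'-1},\qquad\|T\|_{L^p(w)}=\|T^t\|_{L^{p'}(\sigma)} .
\end{equation}
Implicit constants may depend on $T$, $n$, $A$ and the fixed exponents $p,q,r$. They never depend on $Q$, $D$, $s$ or the weight.

We use the following known facts.
\begin{itemize}
\item[(F1)] $T$ is of weak type $(1,1)$, and $\|T\|_{L^q}\le C\max(q,q')$ with $C$ independent of $q$ \cite{Gr}. The operator $\mathcal M_Tf(x)=\sup_{I\ni x}\|T(f\1_{\R^n\setminus3I})\|_{L^\infty(I)}$ is of weak type $(1,1)$ \cite[Lemma~3.2]{Le16}.
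\item[(F2)] $[(Mh)^{1-\eps}]_{A_1}\le C_n/\eps$ for $0<\eps<1$ and $0\ne h\in L^1$ \cite{CR80,Gr}.
\item[(F3)] If $w\in A_p$ and $Y$ is a subset of a cube $I$, then $w(Y)\le C(|Y|/|I|)^{c/[w]_{A_p}}w(I)$. This follows from the sharp reverse H\"older inequality \cite{HPR}.
\item[(F4)] There are $3^n$ dyadic grids such that each cube $I$ lies in a cube of one of them of side at most $6\ell(I)$; see \cite{LN19}. Call a family $\mathcal F$ in one grid \emph{sparse} if $\sum_{F\in\mathcal F,\,F\subseteq R}|F|\lesssim|R|$ for all $R$ in that grid. For such a family and $u,v\ge0$ we have \cite{Mo12,LN19}
\[
\sum_{F\in\mathcal F}|F|\avg u_F\avg v_F\lesssim[w]_{A_p}^{\max(1,\,p'-1)}\|u\|_{L^p(w)}\|v\|_{L^{p'}(\sigma)} .
\]
\end{itemize}

Two elementary observations about a compact set $E$ will recur. First, $M\1_E$ has comparable values at two points whose mutual distance is at most a constant times the distance of each from $E$. Second, by \eqref{eq:kernel},
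\begin{equation}\label{eq:holder}
|T\1_E(z)-T\1_E(x)|\lesssim\eta^\delta M\1_E(x)\qquad\text{if }x\notin E,\ |z-x|\le\eta\dist(x,E),\ \eta\le\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:basic}
We have $|\{\N_E>t\}|\lesssim|E|\min(t^{-1},t^{-3})$ and $1\lesssim\Theta_{T,r}(D)\lesssim D^{1/r}$.
\end{lemma}

\begin{proof}
By \eqref{eq:holder}, $\N_E\lesssim|T\1_E|+M\1_E$. The weak $(1,1)$ and $L^3$ bounds give the first assertion, and integrating it gives the upper bound for $\Theta$. Since $K$ is continuous and nonzero somewhere off the diagonal, there is a small cube $E$ such that $|T\1_E|$ is bounded below on a cube disjoint from $E$. This gives the lower bound.
\end{proof}

Let $\mathcal A$ and $\mathcal B$ be finite families, each consisting of disjoint cubes. We call them \emph{separated} if
\[
\dist(P,B)\ge\tfrac12\max(\ell(P),\ell(B))\qquad(P\in\mathcal A,\ B\in\mathcal B).
\]

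\begin{lemma}\label{lem:sep}
Let $\mathcal A,\mathcal B$ be separated and $1<q<\infty$. If a bounded function $h$ vanishes off $\bigcup\mathcal A$ and $\avg{|h|}_P\le\rho$ for all $P\in\mathcal A$, then
\[
\sum_{B\in\mathcal B}|B|\sup_B|Th|^q\lesssim\rho^{q-1}\|h\|_1 .
\]
\end{lemma}

\begin{proof}
Let $h_0=\sum_P\avg h_P\1_P$ and $h_1=\sum_P\avg{|h|}_P\1_P$. Then $|h_0|\le h_1$ and $\|h_1\|_q^q\le\rho^{q-1}\|h\|_1$. Write $\ell(y)=\ell(P)$ for $y\in P$. Since $h-h_0$ has mean zero on each $P$, separation and \eqref{eq:kernel} give, for $x,z\in B$,
\[
|Th(z)-Th_0(x)|\lesssim\int\Big(\frac{\ell(B)^\delta}{(\ell(B)+|x-y|)^{n+\delta}}+\frac{\ell(y)^\delta}{(\ell(y)+|x-y|)^{n+\delta}}\Big)h_1(y)\,dy .
\]
The first term contributes at most $CMh_1(x)$. The second is the kernel of an operator whose transpose is dominated by $M$, so that operator is bounded on $L^q$. Take the supremum over $z$, integrate the $q$-th power over $x\in B$, sum over $B$, and use the $L^q$ bound for $Th_0$.
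\end{proof}

The next lemma is proved by the parallel stopping argument; compare \cite{HL12,Hy14}. Its packing hypotheses concern the functions $u,v$ and not the weights.

\begin{lemma}\label{lem:form}
Let $w\in A_p$, let $u,v>0$, and let $\mathcal F$ be a finite sparse family. Suppose that for all $R\in\mathcal F$,
\[
\sum_{F\in\mathcal F,\,F\subseteq R}u(F)\le N_1u(R),\qquad\sum_{F\in\mathcal F,\,F\subseteq R}v(F)\le N_2v(R).
\]
Then
\[
\sum_{F\in\mathcal F}|F|\avg u_F\avg v_F\lesssim[w]_{A_p}^{1/p}\big(N_1^{1/p}+N_2^{1/p'}\big)\|u\|_{L^p(w)}\|v\|_{L^{p'}(\sigma)} .
\]
\end{lemma}

\begin{proof}
Put $h_F=u(F)/\sigma(F)$ and $k_F=v(F)/w(F)$. Form $\mathcal H\subseteq\mathcal F$ by starting with the maximal cubes and adding, below each chosen $H$, the maximal $F$ with $h_F>2h_H$. Form $\mathcal G$ from $k_F$ in the same way. The dyadic maximal theorems for $\sigma$ and $w$ give
\begin{equation}\label{eq:principal}
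\sum_{H\in\mathcal H}h_H^p\sigma(H)\lesssim\|u\|_{L^p(w)}^p,\qquad\sum_{G\in\mathcal G}k_G^{p'}w(G)\lesssim\|v\|_{L^{p'}(\sigma)}^{p'} .
\end{equation}
Let $H(F)$ and $G(F)$ be the smallest cubes of $\mathcal H$ and $\mathcal G$ containing $F$. By symmetry and \eqref{eq:dual}, it suffices to treat the cubes with $G(F)\subseteq H(F)$. For these, $G=G(F)$ determines $H=H(F)=H(G)$.

We have $\avg v_F\le2k_G\avg w_F$ and
\[
\tau_F:=\avg u_F^{p-1}\avg w_F\le(2h_H)^{p-1}[w]_{A_p}.
\]
For $j\ge0$, let $\mathcal F(G,j)$ consist of the cubes under consideration with $G(F)=G$ for which the ratio of $\tau_F$ to this upper bound lies in $(2^{-j-1},2^{-j}]$. Write $\avg u_F\avg w_F$ as $\tau_F\avg u_F^{2-p}$ if $p\le2$, and as $\tau_F^{p'-1}\avg w_F^{2-p'}$ if $p>2$. For $0\le\beta<1$ and $\psi\ge0$, sparseness and Kolmogorov's inequality give
\[
\sum_{F\subseteq F_0}|F|\avg\psi_F^\beta\lesssim\int_{F_0}\big(M(\psi\1_{F_0})\big)^\beta\lesssim|F_0|\avg\psi_{F_0}^\beta.
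\]
So for each maximal $F_0\in\mathcal F(G,j)$,
\[
\sum_{F\in\mathcal F(G,j),\,F\subseteq F_0}|F|\avg u_F\avg w_F\lesssim|F_0|\avg u_{F_0}\avg w_{F_0}=\tau_{F_0}^{1/p}u(F_0)^{1/p}w(F_0)^{1/p'} .
\]
These $F_0$ are disjoint subsets of $G$. By H\"older's inequality, the total contribution of a given $j$ is at most a constant times
\[
2^{-j/p}[w]_{A_p}^{1/p}\Big(\sum_{F\in\mathcal F}h_{H(F)}^{p-1}u(F)\Big)^{1/p}\Big(\sum_{G\in\mathcal G}k_G^{p'}w(G)\Big)^{1/p'} .
\]
The first sum is at most $N_1\sum_Hh_H^{p-1}u(H)=N_1\sum_Hh_H^p\sigma(H)$. Apply \eqref{eq:principal} and sum over $j$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
There is $C_*=C_*(n,p)$ such that $D^{1/p'}\Theta_{T,p}(D)\lesssim\Phi_{T,p}(C_*D^{p-1})$ for all $D\ge1$.
\end{proposition}

\begin{proof}
For bounded $D$ this follows from Lemma~\ref{lem:basic}, so let $D$ be large. Fix $E$, and put $s=1+1/D$, $\eps=p'/s'<1$ and $Q=D^{p-1}$.

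\emph{A first weight.} Let
\[
\sigma_0=D\1_E+(M\1_E)^{1-\eps},\qquad w_0=\sigma_0^{1-p}.
\]
By (F2) and $M\1_E\le1$, we have $M\sigma_0\lesssim D\sigma_0$. Hence $[w_0]_{A_p}\lesssim Q$. Also $w_0\le D^{1-p}$ on $E$, and $w_0=(M\1_E)^{1-p/s}$ off $E$. If $Y\subseteq E^c$ has finite positive measure, then $M\1_E\lesssim|E|/|Y|$ on at least half of $Y$. Therefore $w_0(Y)\gtrsim|E|^{1-p/s}|Y|^{p/s}$. Applied to the level sets of $\N_E$, this gives
\begin{equation}\label{eq:rearr}
|E|^{1-p/s}\|\N_E\|_{s,p}^p\lesssim\int\N_E^p\,w_0 .
\end{equation}

\emph{Adding mass at the peaks of $T\1_E$.} Decompose $E^c$ into Whitney cubes $W$ with $4\ell(W)\le\dist(W,E)\lesssim\ell(W)$. For each $W$ choose a point $z_W$, within $\frac12\dist(x,E)$ of some $x\in W$, such that $|T\1_E(z_W)|\ge\frac12\sup_W\N_E$. Put $\eta=e^{-Q}$ and
\[
\omega_W(x)=\begin{cases}\eta^{-n},&|x-z_W|\le\eta\ell(W),\\
Q^{-1}\big(\ell(W)/|x-z_W|\big)^n,&\eta\ell(W)<|x-z_W|\le\ell(W),\\
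0,&\text{otherwise.}\end{cases}
\]
Then $\int\omega_W\lesssim|W|$, and
\[
M\omega_W(x)\lesssim\min\big(\eta^{-n},(\ell(W)/|x-z_W|)^n\big)\le Q(1+\omega_W(x)).
\]
On $W\cup\operatorname{supp}\omega_W$ the distance to $E$ is comparable to $\ell(W)$, and $w_0$ is comparable to a constant.

Let $w=w_0(1+\sum_W\omega_W)$. We check that $[w]_{A_p}\le C_*Q$. If $\ell(I)\le\dist(I,E)$, then $w_0$ is comparable to a constant on $I$, and $I$ meets boundedly many of the supports of the $\omega_W$. Thus $\avg w_I\lesssim Q\inf_Iw$. If $\ell(I)>\dist(I,E)$, then every $W$ for which $\operatorname{supp}\omega_W$ meets $I$ lies in $CI$. Thus $w(I)\lesssim w_0(CI)$, while $w^{1-p'}\le\sigma_0$. In both cases the $A_p$ product on $I$ is $O(Q)$, with a constant depending only on $n$ and $p$.

\emph{Testing.} By \eqref{eq:holder}, $\sup_W\N_E\lesssim|T\1_E(x)|+\eta^\delta\inf_WM\1_E$ when $|x-z_W|\le\eta\ell(W)$. The integral of $w_0\omega_W$ over these $x$ is comparable to $w_0(W)$. Hence
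\[
\int\N_E^pw_0\lesssim\int|T\1_E|^pw+\eta^{\delta p}\int(M\1_E)^{1+p/s'}\lesssim\big(D^{1-p}\Phi_{T,p}(C_*Q)^p+De^{-\delta pQ}\big)|E| .
\]
Combine this with \eqref{eq:rearr} and take the supremum over $E$. Since $\Theta_{T,p}(D)\gtrsim1$, the last term can be absorbed for large $D$.
\end{proof}

\section{Towers}\label{sec:towers}

Let $0<\mu\le1$. A \emph{$\mu$-jump} of $T$ consists of the following data:
\begin{itemize}
\item a dyadic cube $J$, called the \emph{base};
\item finitely many disjoint dyadic cubes in $J$, called the \emph{exits}, with union $G_J\ne\emptyset$;
\item finitely many disjoint cubes in $5J$, called the \emph{probes}, forming a family separated from the exits;
\item a bounded function $\phi_J$ that vanishes off the probes and satisfies
\[
\avg{|\phi_J|}_B\le1\ \text{ for each probe }B,\qquad\re T^t\phi_J\ge\mu\ \text{ on }G_J .
\]
\end{itemize}
We denote a jump by its base. The last condition says that any positive mass placed on the exits is detected on the probes, however it is distributed.

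A \emph{tower of height $N$} in a dyadic cube $R$ is a sequence $\J_1,\dots,\J_N$ of finite families of $\mu$-jumps such that:
\begin{itemize}
\item[(T1)] The bases of $\J_1$ lie in $R$. Each base $J$ of $\J_{j+1}$ lies in an exit $P$ of $\J_j$, and $\ell(J)\le\ell(P)/8$.
\item[(T2)] For each $j$, the sets $G_J$ with $J\in\J_j$ are disjoint, and $\sum_{J\in\J_j,\,J\subseteq I}|J|\le3|I|$ for all dyadic $I$.
\end{itemize}

\begin{proposition}\label{prop:tower}
Let $1<r<\infty$ and $C_0\ge1$. Let $N,L\ge1$ be integers with
\[
2^{-L}\le\mu\le1,\qquad NL\le D\le2^{C_0L}N .
\]
Consider a tower of $\mu$-jumps of height $N$ in $R$. Suppose that a positive function $u\in L^1(R)$, a number $d>0$, and a union $Z$ of exits of $\J_N$ satisfy:
\begin{itemize}
\item[(a)] $\avg u_P\le2^{C_0L}u(G_J)/|J|$ for every exit $P$ of every jump $J$;
\item[(b)] $d\le\avg u_P\le2d$ for the exits $P$ that form $Z$;
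\item[(c)] $d\le2^{C_0D}\avg u_R$ and $u(Z)\ge2^{-C_0NL}u(R)$.
\end{itemize}
Then $\mu^rN\lesssim L^{r-1}\Theta_{T,r}(D)^r$, with a constant that may depend on $C_0$.
\end{proposition}

\begin{proof}
Let $\kappa=C_12^L$, where the large constant $C_1\ge15$ is fixed in Step~3.

\emph{Step 1: a uniform subset of $Z$.} View the tower as a tree of depth $2N$ with root $R$. The nodes of depth $2j-1$ are the jumps of $\J_j$, and the nodes of depth $2j$ are their exits. Give each node $\xi$ a set $S_\xi$ and a size $|\xi|$. For a jump these are $G_J$ and $|J|$; for a cube they are the cube and its measure. The sets of a given depth are disjoint, and the sizes of the children of $\xi$ add up to at most $3|\xi|$.

We construct sets $Z=E_{2N}\supseteq\dots\supseteq E_0=E$, integers $t_i\ge-2$, and numbers $\rho_{2N}=1$, $\rho_i=2^{-t_i}\rho_{i+1}$, such that
\begin{equation}\label{eq:uniform}
\tfrac12\rho_i|\xi|<|E_i\cap S_\xi|\le\rho_i|\xi|
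\end{equation}
for every node $\xi$ of depth $i$ whose set meets $E_i$. This holds for $i=2N$.

Given $E_{i+1}$, each node of depth $i$ whose set meets it has a \emph{type} $t\ge-2$, defined by
\[
2^{-t-1}\rho_{i+1}|\xi|<|E_{i+1}\cap S_\xi|\le2^{-t}\rho_{i+1}|\xi|.
\]
Since $\sum_{t\ge-2}(3+t)^{-2}<2$, the nodes of some type $t_i$ carry at least the fraction $\frac12(3+t_i)^{-2}$ of $|E_{i+1}|$. Keep only these. If $i$ is odd, use Vitali's lemma to pass to a subfamily whose cubes $\kappa J$ are disjoint and whose cubes $3\kappa J$ cover all the bases of type $t_i$. By (T2), this subfamily retains a fraction $\gtrsim\kappa^{-n}$ of $\sum|J|$, and hence of the mass. Let $E_i$ be the part of $E_{i+1}$ in the nodes that are kept.

Call a node \emph{live} if its set meets $E$. Later stages remove a set of depth $i$ either entirely or not at all. So \eqref{eq:uniform} holds for all live nodes with $E$ in place of $E_i$.

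\emph{Step 2: the size of the $t_i$.} Let $\tau=\sum_it_i$ and $\Delta=\log_2(d/\avg u_R)$. We have $|E|\simeq2^{-\tau}|R|$ and $|E|\ge2^{-CNL}\prod_i(3+t_i)^{-2}|Z|$. Also $|Z|\ge u(Z)/(2d)$ by (b). Using (c) and the concavity of the logarithm, we obtain
\[
\tau\le\Delta+CNL+4N\log_2\Big(3+\frac\tau{2N}\Big).
\]
The last term is at most $\frac12\tau+CN$, so $\tau\le CD$. Since $D/N\le2^{C_0L}$, the last term is then $O(NL)$. Thus
\begin{equation}\label{eq:tau}
\tau\le CD,\qquad\tau\le\Delta+CNL .
\end{equation}

Next we choose a path of live nodes from the root to depth $2N$, and follow the quantity $u(S_\xi)/|\xi|$ along it. By \eqref{eq:uniform}, the live children of a live node $\xi$ of depth $i$ have total size at least $2^{-t_i-1}|\xi|$. Their sets are disjoint in $S_\xi$. So for one of them the quantity increases by a factor at most $2^{t_i+1}$. Choose this child when $i$ is even. When $i$ is odd choose any live child; by (a), the factor is at most $2^{C_0L}$.

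The quantity starts at $\avg u_R$ and ends at a value at least $d$. Therefore $\Delta\le\sum_{i\text{ even}}t_i+CNL$. Together with \eqref{eq:tau}, this gives
\begin{equation}\label{eq:odd}
\sum_{j=1}^Nt_{2j-1}\le CNL .
\end{equation}

\emph{Step 3: one level of the tower.} The set $E$ is a finite union of cubes, and $\N_E$ will refer to its closure. Fix $j$, and put $\rho=\rho_{2j-1}$ and $\rho'=\rho_{2j}$. For a live $J\in\J_j$ let $E_J=E\cap G_J$. Then $|E_J|\simeq\rho|J|$. Also $E\cap\kappa J=E_J$, because the cubes $\kappa J$ are disjoint.

Divide each probe of $J$ into $4^n$ equal cubes $W$, and put $y_W=\sup_W|T\1_{E_J}|$. Since $\re\langle T\1_{E_J},\phi_J\rangle\ge\mu|E_J|$, and by Lemma~\ref{lem:sep} with $q=2$,
\[
\sum_W|W|y_W\ge4^{-n}\mu|E_J|,\qquad\sum_W|W|y_W^2\lesssim\rho'|E_J|,\qquad\sum_W|W|\le|5J|\lesssim\frac{|E_J|}\rho .
\]
Hence, for a small constant $c_1$ independent of $C_1$, the family $\mathcal W_J$ of those $W$ with
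\begin{equation}\label{eq:window}
c_1\mu\rho\le y_W\le\frac{\rho'}{c_1\mu}
\end{equation}
satisfies $\sum_{W\in\mathcal W_J}|W|y_W\gtrsim\mu|E_J|$.

Call $J$ \emph{good} if $|T\1_{E\setminus\kappa J}|\le\frac12c_1\mu\rho$ on $5J$. If $J$ is not good, then $\mathcal M_T\1_E>\frac12c_1\mu\rho$ on $\frac\kappa3J$. By (F1),
\[
\sum_{J\text{ not good}}|E_J|\le\rho\sum_{J\text{ not good}}|J|\lesssim\frac{|E|}{\kappa^n\mu}.
\]
Fix $C_1$ so that the left side is at most $|E|/2$.

If $J$ is good and $W\in\mathcal W_J$, then $\sup_W|T\1_E|\ge y_W/2$. Moreover $\dist(W,E)\ge2\ell(W)$, by separation and because $E\cap\kappa J\subseteq G_J$. We conclude that
\begin{equation}\label{eq:onelevel}
\N_E\ge\tfrac12y_W\ \text{ on such }W,\qquad\sum_{J\text{ good}}\ \sum_{W\in\mathcal W_J}|W|y_W\gtrsim\mu|E| .
\end{equation}

\emph{Step 4: summation.} The probes of all live jumps are disjoint. At a single level this follows from the disjointness of the cubes $\kappa J$. If a jump $J_1$ of a later level lies in an exit $P$ of $J$, then by (T1) the cube $5J_1$ lies within distance $\ell(P)/4$ of $P$. It therefore misses the probes of $J$. It also lies in $\kappa J$, and so misses the probes of the other live jumps at the level of $J$.

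Let $\Upsilon=\sum\frac12y_W\1_W$, summed over the cubes in \eqref{eq:onelevel} and over all $j$. Then $\Upsilon\le\N_E$ and $\|\Upsilon\|_1\gtrsim N\mu|E|$. By \eqref{eq:window} and \eqref{eq:odd}, the nonzero values of $\Upsilon$ lie in $\bigcup_{l\in\mathcal L}(2^l,2^{l+1}]$ for a set $\mathcal L\subseteq\Z$ with $\#\mathcal L\lesssim NL$. The support of $\Upsilon$ lies in $5R$. By \eqref{eq:tau} we have $|5R|^{1/s'}\lesssim|E|^{1/s'}$, since $s'=D+1$. H\"older's inequality now gives
\[
N\mu|E|\lesssim\sum_{l\in\mathcal L}2^l|\{\Upsilon>2^l\}|\lesssim|E|^{1/s'}\sum_{l\in\mathcal L}2^l|\{\N_E>2^l\}|^{1/s}\lesssim(NL)^{1/r'}\,\Theta_{T,r}(D)\,|E| .
\]
This is the assertion.
\end{proof}

\section{Sparse forms with coefficients}\label{sec:upper}

Write $P\sim P'$ if the closures of two cubes meet; in particular $P\sim P$. Consider a partition of $\R^n$ into dyadic cubes with finitely many side lengths. We call it \emph{graded} if $P\sim P'$ implies $\ell(P)\le2\ell(P')$. In that case each $P$ has boundedly many neighbours, and the union $P^+$ of all $P'\sim P$ satisfies $2P\subseteq P^+\subseteq5P$. Consequently
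\begin{equation}\label{eq:graded}
P\not\sim P'\quad\Longrightarrow\quad\dist(P,P')\ge\tfrac12\max(\ell(P),\ell(P')).
\end{equation}

We first show that a large off-diagonal form produces a jump.

\begin{lemma}\label{lem:decouple}
Let $1<r<\infty$, let $L\ge1$ be an integer, and put $\theta=2^{-L}$. Let $J$ and $J'\subseteq5J$ be dyadic cubes that are unions of cubes of a graded partition $\cP$. Below, $P$ and $P'$ range over the cubes of $\cP$ in $J$ and $J'$, respectively. Let $f,g$ be bounded, with $|f|\le u$ and $|g|\le v$, where $u,v>0$ satisfy $\avg u_P\lesssim\avg u_J$ and $\avg v_{P'}\lesssim\avg v_{J'}$. Put
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{P\not\sim P'}\langle T(f\1_P),g\1_{P'}\rangle,\qquad a=\frac{|\Lambda|}{|J|\avg u_J\avg v_{J'}} .
\end{equation}
There are a constant $C_2$ and a positive integer $m\simeq L$, independent of the cubes and the functions, with the following property. If $a\ge C_2\theta$, then for some $\mu\in\{1,\frac12,\dots,\theta\}$ there is a $\mu$-jump with base $J$ such that
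\begin{equation}\label{eq:jumpsize}
a^ru(J)\lesssim L\mu^ru(G_J).
\end{equation}
Each of its exits is a dyadic subcube of some $P$, of side $2^{-m}\ell(P)$.
\end{lemma}

\begin{proof}
Form a random family $\mathcal A$ by choosing each $P$ independently with probability $\frac12$. Let $\mathcal B$ consist of the cubes $P'$ with no neighbour in $\mathcal A$, and let $d(P')\lesssim1$ be the number of $P$ with $P\sim P'$. The event $\{P\in\mathcal A,\ P'\in\mathcal B\}$ has probability $2^{-1-d(P')}$ if $P\not\sim P'$, and probability zero otherwise. So $\Lambda$ is the expectation of $\langle T(f\1_G),\psi\rangle$, where
\[
G=\bigcup\mathcal A,\qquad\psi=\sum_{P'\in\mathcal B}2^{1+d(P')}g\1_{P'} .
\]
Fix an outcome for which this pairing has modulus at least $|\Lambda|$. By \eqref{eq:graded}, $\mathcal A$ and $\mathcal B$ are separated. Let $\phi=c\psi/\avg v_{J'}$, with $c$ so small that $\avg{|\phi|}_{P'}\le1$ for all $P'$, and put $\Psi=|T^t\phi|$.

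Then $a\,u(J)\lesssim\int_G\Psi u$. Lemma~\ref{lem:sep}, applied to $T^t$ with the two families exchanged, gives $\int_G\Psi^{r'}u\lesssim\avg u_J\|\phi\|_1\lesssim u(J)$. Since $\Psi=\min(\Psi,1)\max(\Psi,1)$, H\"older's inequality yields
\begin{equation}\label{eq:minPsi}
a^ru(J)\lesssim\int_G\min(\Psi,1)^r\,u .
\end{equation}

By \eqref{eq:kernel} and separation, $|T^t\phi(y)-T^t\phi(y')|\lesssim(|y-y'|/\ell(P))^\delta$ for $y,y'\in P\in\mathcal A$. Choose $m\simeq L$ so that $T^t\phi$ oscillates by at most $\theta$ on each dyadic subcube of $P$ of side $2^{-m}\ell(P)$. For $\mu\in\{1,\frac12,\dots,\theta\}$ and $\omega\in\{\pm1,\pm i\}$, let $G_{\mu,\omega}$ be the union of those subcubes on which $\re(\omega T^t\phi)\ge\mu$. If $\Psi(y)\ge8\theta$, then for some $\omega$ we have $\re(\omega T^t\phi)\ge\Psi(y)/4$ on the whole subcube containing $y$. Therefore
\[
\min(\Psi,1)^r\lesssim\theta^r+\sum_{\mu,\omega}\mu^r\1_{G_{\mu,\omega}}\quad\text{on }G .
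\]
Insert this in \eqref{eq:minPsi}. For large $C_2$ the term $\theta^r$ is absorbed, and one of the $O(L)$ sets $G_{\mu,\omega}$ satisfies \eqref{eq:jumpsize}. Take its subcubes as exits, $\mathcal B$ as probes, and $\phi_J=\omega\phi$.
\end{proof}

For the rest of the section, fix $w$ with $[w]_{A_p}\le AQ$ and put
\[
D_1=Q^{p'-1},\qquad D_2=Q,\qquad\Theta=1+\Theta_{T,p}(D_1)+\Theta_{T^t,p'}(D_2).
\]
Let $L$ be the least positive integer such that $\theta=2^{-L}$ satisfies
\begin{equation}\label{eq:L}
\theta\,Q^{\max(1,\,p'-1)}\le Q^{1/p}\Theta .
\end{equation}
Then $D_1\le(2^L\Theta)^p$ and $D_2\le(2^L\Theta)^{p'}$.

Fix also nonzero functions $f,g$ that vanish off $[-\ell_0,\ell_0)^n$ and are constant on dyadic cubes of side $\ell_*$, where $\ell_*<\ell_0$ are powers of $2$. Such functions are dense in $L^p(w)$ and in $L^{p'}(\sigma)$.

\begin{lemma}\label{lem:major}
There are positive functions $u\ge|f|$ and $v\ge|g|$ with $\|u\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$ and $\|v\|_{L^{p'}(\sigma)}\lesssim\|g\|_{L^{p'}(\sigma)}$ such that, for dyadic $I$ and $Y\subseteq I$,
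\begin{equation}\label{eq:Ainf}
u(Y)\lesssim(|Y|/|I|)^{c/D_1}u(I),\qquad v(Y)\lesssim(|Y|/|I|)^{c/D_2}v(I).
\end{equation}
\end{lemma}

\begin{proof}
Fix $1<q<q_1<p$, and choose a positive $h\ge|f|/\sigma$ with $\|h\|_{L^p(\sigma)}\le2\|f\|_{L^p(w)}$. Let $M_\sigma$ be the dyadic maximal operator of the measure $\sigma$. Put $H=(M_\sigma(h^{q_1}))^{1/q_1}$ and $u=H\sigma$. The norm bound follows from the maximal theorem.

On a dyadic $I$, the cubes containing $I$ contribute at most $\inf_IH$ to $H$. Kolmogorov's inequality handles the cubes inside $I$, and we obtain $\int_IH^q\sigma\lesssim\sigma(I)\inf_IH^q$. By H\"older's inequality, $u(Y)\lesssim(\sigma(Y)/\sigma(I))^{1/q'}u(I)$. Now apply (F3) to $\sigma\in A_{p'}$. The construction of $v$ is symmetric.
\end{proof}

Dyadic cubes of side $\ell_*$ will be called \emph{terminal}.

\begin{lemma}\label{lem:stop}
There are graded partitions $\cP_0,\dots,\cP_{k_*}$, each refining the previous one, such that $\cP_0$ consists of the cubes of side $\ell_0$, $\cP_{k_*}$ consists of the terminal cubes, and for $k<k_*$ and $J\in\cP_k$:
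\begin{itemize}
\item[(i)] the nonterminal cubes of $\cP_{k+1}$ cover at most half of $J$;
\item[(ii)] $\avg u_P\lesssim\avg u_J$ and $\avg v_P\lesssim\avg v_J$ for $P\in\cP_{k+1}$ with $P\subseteq J$;
\item[(iii)] $|T(f\1_{J\setminus P^+})|\lesssim\avg u_J$ on $P$, for every $P\in\cP_{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\cP_k$ and a large constant $C'$, let $\Omega=\bigcup_{J\in\cP_k}\Omega_J$, where
\[
\Omega_J=\big\{M(u\1_J)+\mathcal M_T(f\1_J)>C'\avg u_J\big\}\cup\big\{M(v\1_J)>C'\avg v_J\big\}.
\]
By (F1), $|\Omega_J|\lesssim|J|/C'$. By the size estimate for $K$, we have $\Omega_J\subseteq\frac32J$ if $C'$ is large. So only the neighbours of $J$ contribute to $\Omega\cap J$, and we can fix $C'$ so that $|\Omega\cap J|\le|J|/2$ for all $J$.

Call a dyadic cube $P$ admissible if it is terminal, or if $\ell_*<\ell(P)\le\dist(P,\Omega^c)$. A nonterminal admissible cube lies in $\Omega$, so it is strictly contained in a cube of $\cP_k$. Let $\cP_{k+1}$ consist of the maximal admissible cubes. This partition refines $\cP_k$ and satisfies (i). Every nonterminal cube is subdivided, so the process ends.

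To see that $\cP_{k+1}$ is graded, suppose $P'\sim P$ and $\ell(P')\le\ell(P)/4$. The parent of $P'$ then has side at most $\ell(P)/2$ and distance at least $\ell(P)/2$ from $\Omega^c$. It is admissible, which contradicts the maximality of $P'$.

The parent of $P\in\cP_{k+1}$ is not admissible, so there is a point $x\in7P\setminus\Omega$. This gives (ii). Since $2P\subseteq P^+\subseteq21P$, on $P$ we have
\[
|T(f\1_{J\setminus P^+})|\le|T(f\1_{J\setminus21P})|+C\avg{u\1_J}_{21P}\lesssim\mathcal M_T(f\1_J)(x)+M(u\1_J)(x),
\]
which gives (iii).
\end{proof}

For $e=(k,J,J')$ with $k<k_*$ and $J\sim J'$ in $\cP_k$, define $\Lambda_e$ and $a_e$ by \eqref{eq:Lambda} with $\cP=\cP_{k+1}$. Let $\mathcal E$ be the finite set of those $e$ with $\Lambda_e\ne0$. By Lemma~\ref{lem:stop}(iii), $a_e\lesssim1$. The sums $\sum_{J\sim J'\text{ in }\cP_k}\langle T(f\1_J),g\1_{J'}\rangle$ equal $\langle Tf,g\rangle$ for $k=0$, and the difference of two consecutive ones is the sum of the corresponding $\Lambda_e$. Hence
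\begin{equation}\label{eq:telescope}
\langle Tf,g\rangle=\sum_{e\in\mathcal E}\Lambda_e+\sum_{P\sim P'\text{ terminal}}\langle T(f\1_P),g\1_{P'}\rangle .
\end{equation}

Let $\mathcal S=\bigcup_k\cP_k$. The \emph{generation} of $J\in\mathcal S$ is the least $k$ with $J\in\cP_k$. If $(k,J,J')\in\mathcal E$, then both cubes have generation $k$. Indeed, a cube that belongs to both $\cP_{k-1}$ and $\cP_k$ is terminal. Its neighbours in $\cP_{k-1}$ have side at most $2\ell_*$, so its neighbours in $\cP_k$ are terminal, and the sum defining $\Lambda_e$ is empty. Thus each cube occurs in boundedly many elements of $\mathcal E$. By Lemma~\ref{lem:stop}(i) and the disjointness of the terminal cubes,
\begin{equation}\label{eq:lebpack}
\sum_{J\in\mathcal S,\,J\subseteq R}|J|\le3|R|\qquad\text{for every cube }R .
\end{equation}

\begin{proposition}\label{prop:pack}
There is a constant $C_3$ such that, for every cube $R$,
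\[
\sum_{\substack{a_e\ge C_3\theta\\J\subseteq R}}a_e^p\,u(J)\lesssim L^{p+2}\Theta^pu(R),\qquad
\sum_{\substack{a_e\ge C_3\theta\\J'\subseteq R}}a_e^{p'}v(J')\lesssim L^{p'+2}\Theta^{p'}v(R),
\]
where the sums run over $e=(k,J,J')\in\mathcal E$.
\end{proposition}

\begin{proof}
We prove the first inequality, writing $D=D_1$. The second follows by the same argument with $(T^t,p',g,v,J',D_2)$ in place of $(T,p,f,u,J,D_1)$, since $|J|\simeq|J'|$. By passing to the maximal cubes of $\mathcal S$ in $R$, we may assume that $R\in\mathcal S$.

Lemma~\ref{lem:decouple} with $r=p$ assigns a jump to each $e$ with $a_e\ge C_3\theta$. Fix one of the $O(L)$ values of $\mu$, and let
\[
N=\lceil C_4L^{p-1}(\Theta/\mu)^p\rceil,
\]
with $C_4\ge1$ to be chosen. By \eqref{eq:jumpsize}, it is enough to prove that the jumps with this $\mu$ satisfy
\begin{equation}\label{eq:goal}
\sum_{J\subseteq R}u(G_J)\lesssim LN\,u(R).
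\end{equation}

The cubes of $\mathcal S$ that lie $i$ generations below $R$ are disjoint and have total measure at most $2^{1-i}|R|$. By \eqref{eq:Ainf}, $\sum_{J\in\mathcal S,\,J\subseteq R}u(J)\lesssim Du(R)$. This proves \eqref{eq:goal} if $NL>D$. Assume from now on that $NL\le D$.

Split the jumps into $O(L)$ classes, in each of which the bases are distinct and the generations are congruent modulo $m+4$. Fix a class. Side lengths at least halve from one generation to the next. So if $J_1\subsetneq J$ are bases in the class, then either $J_1$ misses $G_J$, or $J_1$ lies in an exit $P$ of $J$ and $\ell(J_1)\le\ell(P)/8$.

For any dyadic cube $I$, consider the jumps of the class with base in $I$. Let $\J_j$ consist of those whose base lies in $G_{J_0}$ for exactly $j-1$ other such jumps $J_0$. By the preceding paragraph and \eqref{eq:lebpack}, the families $\J_1,\dots,\J_N$ form a tower in $I$. We claim that
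\begin{equation}\label{eq:half}
\sum_{J\in\J_N}u(G_J)\le\tfrac12u(I).
\end{equation}
The first $N$ levels contribute at most $Nu(I)$ to $\sum u(G_J)$, and all remaining bases lie in exits of $\J_N$. So iterating \eqref{eq:half} bounds the contribution of the class by $2Nu(R)$, and \eqref{eq:goal} follows.

Suppose that \eqref{eq:half} fails. The exits $P$ of $\J_N$ with $\avg u_P<\frac18\avg u_I$ carry at most $u(I)/8$. Those with $\avg u_P>2^{CD}\avg u_I$ have total measure at most $2^{-CD}|I|$. By \eqref{eq:Ainf} they also carry at most $u(I)/8$, if $C$ is large. The remaining averages fall into $O(D)$ dyadic ranges $[d,2d]$. The exits in one of these ranges form a set $Z$ with $u(Z)\gtrsim u(I)/D$.

Since $D\le(2^L\Theta)^p\le2^{pL}N\le2^{(p+1)NL}$, the numerical assumptions and conditions (b), (c) of Proposition~\ref{prop:tower} hold. Condition (a) holds as well. Indeed, an exit $P$ of $J$ satisfies $\avg u_P\lesssim2^{mn}\avg u_J$, and \eqref{eq:jumpsize} gives $u(J)\lesssim L\theta^{-p}u(G_J)$. The resulting $C_0$ does not depend on $C_4$. Proposition~\ref{prop:tower} gives $\mu^pN\lesssim L^{p-1}\Theta^p$, which is false for large $C_4$. This proves \eqref{eq:half}.
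\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For the lower bound, apply Proposition~\ref{prop:lower} to $(T,p)$ with $D=Q^{p'-1}$ and to $(T^t,p')$ with $D=Q$, and use \eqref{eq:dual}.

For the upper bound, normalize $\|f\|_{L^p(w)}=\|g\|_{L^{p'}(\sigma)}=1$. The functions $f,g$ are constant on terminal cubes, and $T$ is bounded on $L^2$. So the last sum in \eqref{eq:telescope} has modulus at most a constant times
\[
\sum_{P\text{ terminal}}|P|\avg{|f|}_{3P}\avg{|g|}_{3P}\lesssim Q^{1/p}\sum_P\|f\1_{3P}\|_{L^p(w)}\|g\1_{3P}\|_{L^{p'}(\sigma)}\lesssim Q^{1/p}.
\]

For each $e=(k,J,J')\in\mathcal E$, choose a cube $F_e\supseteq J\cup J'$ in one of the grids of (F4), with $|F_e|\lesssim|J|$. Each cube is chosen boundedly often. By \eqref{eq:lebpack}, the cubes chosen in each grid form a sparse family. Define $b_e$ by $|\Lambda_e|=b_e|F_e|\avg u_{F_e}\avg v_{F_e}$. Then
\[
b_e\simeq a_e\frac{u(J)}{u(F_e)}\frac{v(J')}{v(F_e)},
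\]
and therefore
\[
b_e\lesssim a_e\lesssim1,\qquad b_e^pu(F_e)\lesssim a_e^pu(J),\qquad b_e^{p'}v(F_e)\lesssim a_e^{p'}v(J').
\]
Choose $C$ so that $b_e>C\theta$ implies $a_e\ge C_3\theta$. By (F4) and \eqref{eq:L}, the terms with $b_e\le C\theta$ contribute $O(Q^{1/p}\Theta)$.

Split the other terms into $O(L)$ groups, according to the grid and to the dyadic number $\lambda$ with $\lambda<b_e\le2\lambda$. By Proposition~\ref{prop:pack}, each group satisfies the hypotheses of Lemma~\ref{lem:form} with
\[
N_1\lesssim L^{p+2}(\Theta/\lambda)^p,\qquad N_2\lesssim L^{p'+2}(\Theta/\lambda)^{p'}.
\]
Its contribution is at most $C\lambda Q^{1/p}(N_1^{1/p}+N_2^{1/p'})\lesssim L^3Q^{1/p}\Theta$. Hence $|\langle Tf,g\rangle|\lesssim L^4Q^{1/p}\Theta$. By Lemma~\ref{lem:basic}, $Q^{1/p}\Theta\simeq\Gamma_{T,p}(Q)$, and the choice of $L$ gives \eqref{eq:main}.
\end{proof}

\section{Unweighted norms}\label{sec:unweighted}

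\begin{lemma}\label{lem:dist}
Let $k=\delta$. If $K$ is smooth, $k$ may also be any positive integer. For $0<\eta\le\frac14$ and $t>0$, with constants depending on $k$,
\[
|\{\N_E>t\}|\lesssim\eta^{-n}|\{|T\1_E|>t/4\}|+|\{\eta^kM\1_E>ct\}| .
\]
\end{lemma}

\begin{proof}
Suppose that $\N_E(x)>t$ and $\eta^kM\1_E(x)\le ct$. Choose $z$ with $|z-x|\le\frac12\dist(x,E)$ and $|T\1_E(z)|>t$. Let $I$ be the cube of centre $z$ and side $\eta\dist(x,E)$. On $I$, the function $T\1_E$ differs from its Taylor polynomial at $z$ of degree less than $k$ by at most $C\eta^kM\1_E(x)$. This is at most $t/4$ if $c$ is small.

The polynomial has bounded degree, and its maximum modulus on $I$ exceeds $t$. By Markov's inequality for polynomials, its modulus exceeds $t/2$ on a fixed proportion of $I$. Thus $M\1_{\{|T\1_E|>t/4\}}(x)\gtrsim\eta^n$, and the weak type of $M$ completes the proof.
\end{proof}

We also use the following inequality, which is immediate from the definition:
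\begin{equation}\label{eq:interp}
\|h\|_{s,r}^r\le\|h\|_{s,\infty}^{r-s}\|h\|_{L^s}^s\qquad(1\le s\le r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that $Q$ is large. Put $s=1+1/Q$, so that $s'=1+Q$.

For completeness we recall the proof of the first inequality in \eqref{eq:converse}. The norm of $M$ on $L^{(s'/2)'}$ is $O(Q)$. Given $h\ge0$ of norm one in this space, Rubio de Francia's algorithm gives $w\ge h$ of norm at most $2$ with $[w]_{A_1}\le AQ$. Then $\int|Tf|^2h\le2\Phi_T(AQ)^2\|f\|_{s'}^2$, so $\|T\|_{L^{s'}}\lesssim\Phi_T(AQ)$. The same holds for $T^t$.

Write $\mathfrak n=\mathfrak n_T(Q)$. By (F1), $\mathfrak n\lesssim Q$, and so $\mathfrak n^s\lesssim\mathfrak n$. Lemma~\ref{lem:dist} gives $\|\N_E\|_{L^s}^s\lesssim(\eta^{-n}\mathfrak n+\eta^kQ)|E|$, and Lemma~\ref{lem:basic} gives $\|\N_E\|_{s,\infty}\lesssim|E|^{1/s}$. Use \eqref{eq:interp} with $r=2$, choose $\eta=c(\mathfrak n/Q)^{1/(n+k)}$, and do the same for $T^t$. The result is
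\[
\frac{\Gamma_{T,2}(Q)}Q\lesssim\Big(\frac{\mathfrak n}Q\Big)^{\frac k{2(n+k)}} .
\]
With $k=\delta$, Theorem~\ref{thmA} now gives the second inequality in \eqref{eq:converse}, because $x\log^4(e+1/x)\lesssim x^{1/2}$ for bounded $x$. For smooth kernels, letting $k\to\infty$ gives the upper bound in \eqref{eq:range}. The lower bound there follows from \eqref{eq:converse} and from $\Gamma_{T,2}(Q)\gtrsim Q^{1/2}$.

Let $\mathfrak r$ be the supremum in \eqref{eq:alpha}. We have $|T\1_E|\le\N_E$ off $E$, and $|\{x\in E:|T\1_E|>t\}|\lesssim|E|\min(1,t^{-3})$. Hence $1\lesssim\mathfrak r\lesssim Q^{-1/2}\Gamma_{T,2}(Q)$. Conversely, Lemma~\ref{lem:dist} gives
\[
Q^{-1/2}\Gamma_{T,2}(Q)\lesssim\eta^{-n}\mathfrak r+\eta^kQ^{1/2}.
\]
For $\eta=Q^{-1/(2k)}$ the right side is $O(Q^{n/(2k)}\mathfrak r)$. Since $k$ is arbitrary, \eqref{eq:alpha} follows from Theorem~\ref{thmA}.

Examples~\ref{ex:upper} and~\ref{ex:lower} show that the two ends of \eqref{eq:range} are attained.
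\end{proof}

\begin{example}\label{ex:upper}
Let $n=1$, $0<\gamma<1$ and $\varrho_j=2^{j^{1/\gamma}}$ for $j\ge1$. Take smooth functions $\varphi,\chi\ge0$, with $\varphi\ne0$ supported in $(1,2)$, and with $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. The kernel
\[
K(x,y)=\sum_{j\ge1}\varrho_j^{-1}\varphi(x/\varrho_j)\chi(y/\varrho_j)
\]
is smooth. It defines a Hardy operator restricted to increasingly rare scales.

Let $f_i$ be the $L^q$ norm of $f$ on $\{\varrho_{i-1}\le|y|<\varrho_i\}$, with $\varrho_0=0$. Uniformly in $q$,
\[
\|Tf\|_{L^q(\varrho_j,2\varrho_j)}\lesssim\sum_{i\le j}(\varrho_i/\varrho_j)^{1/q'}f_i\le\sum_{i\le j}2^{-(j-i)^{1/\gamma}/q'}f_i .
\]
By Young's inequality $\|T\|_{L^q}\lesssim(q')^\gamma$, so $\gamma(T)\le\gamma$. For $E=[0,1]$ we have $\|T\1_E\|_{s,2}^2\gtrsim\sum_j\varrho_j^{-2/s'}\gtrsim(s')^\gamma$, so $\alpha(T)\ge\frac12(1+\gamma)$. By \eqref{eq:range}, both inequalities are equalities.
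\end{example}

\section{Convolution operators}\label{sec:conv}

In this section $K(x,y)=K(x-y)$. The numbers $\nu(a,b)$ are bounded because $T$ is bounded on $L^2$ \cite{Gr}. Thus $1\lesssim V_r(D)\lesssim D^{1/r}$, and clearly $V_r(2D)\lesssim V_r(D)$. The transpose has the same numbers $\nu$. Theorem~\ref{thmC} therefore follows from Theorem~\ref{thmA} and the next proposition.

\begin{proposition}\label{prop:conv}
For $1<r<\infty$ and $D\ge2$,
\[
(\log D)^{-3}V_r(D)\lesssim\Theta_{T,r}(D)\lesssim(\log D)^3V_r(D).
\]
\end{proposition}

\begin{proof}
We may assume that $D$ is large, so that $s=1+1/D\le\min(r,\frac32)$. Put $V=V_r(D)$, $L=\lceil\log_2D\rceil$ and $\theta=2^{-L}$.

\emph{Upper bound.} Let $\psi_i(z)=(1-|\log_2|z|-i|)_+$ for $i\in\Z$. These functions add up to $1$ off the origin. Put
\[
K_i=K\psi_i,\qquad\nu_i=\sup_{\operatorname{supp}\psi_i}|z|^n|K(z)|,\qquad t_i=\int K_i,\qquad\varphi_i=c\,|z|^{-n}\psi_i,
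\]
with $c$ chosen so that $\int\varphi_i=1$. Define $U$ by $U_0=0$ and $U_i-U_{i-1}=t_i$. Then $|t_i|\lesssim\nu_i$, and $|U_j-U_i|\lesssim\nu(2^{i-1},2^{j+1})$ for $i<j$. Summation by parts gives
\begin{equation}\label{eq:parts}
K=\sum_i(K_i-t_i\varphi_i)+\sum_iU_i(\varphi_i-\varphi_{i+1}).
\end{equation}

Let $\lambda_0$ be a dyadic number comparable to a large multiple of $VD^{-1/r}$, and let $\lambda\ge\lambda_0$ be dyadic. Starting from $i=0$ and moving in both directions, stop whenever $U$ differs by more than $\lambda$ from its value at the last stop. This produces a step sequence $U^\lambda$ with $\|U-U^\lambda\|_\infty\le\lambda$. Each jump of $U^\lambda$, and each $i$ with $\nu_i>\lambda$, gives an annulus with $\nu\gtrsim\lambda$. These annuli split into boundedly many nonoverlapping families. By the choice of $\lambda_0$, none of these families has as many as $\lfloor D\rfloor$ members. So the number of annuli is $O(N_\lambda)$, where $N_\lambda=(V/\lambda)^r\le D$.

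By \eqref{eq:parts}, $K$ is the sum of the $O(L)$ kernels
\[
K^\lambda=\sum_{\lambda<\nu_i\le2\lambda}(K_i-t_i\varphi_i)+\sum_i(U_i^\lambda-U_i^{2\lambda})(\varphi_i-\varphi_{i+1}),\qquad\lambda_0\le\lambda\lesssim1,
\]
and a remainder. The remainder is formed in the same way from the indices with $\nu_i\le\lambda_0$ and the sequence $U-U^{\lambda_0}$.

Each term of $K^\lambda$ has mean zero, is supported where $|z|\simeq2^i$, and has modulus of continuity $O(2^{-in}\min(\lambda,(2^{-i}|h|)^\delta))$. Its Fourier transform is $O(\min(2^i|\xi|,\lambda,(2^i|\xi|)^{-\delta}))$. So convolution with $K^\lambda$ has $L^2$ norm and Dini constant $O(\lambda L)$, and hence weak $(1,1)$ norm $O(\lambda L)$. As in Lemma~\ref{lem:basic}, the corresponding function $\N_E^\lambda$ satisfies
\begin{equation}\label{eq:piece}
|\{\N_E^\lambda>t\}|\lesssim|E|\min\big(\lambda L/t,(\lambda L/t)^2\big).
\end{equation}
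The remainder obeys \eqref{eq:piece} with $\lambda=\lambda_0$. Its contribution has $L^{s,r}$ quasi-norm $O(\lambda_0LD^{1/r}|E|^{1/s})=O(LV|E|^{1/s})$.

Summing by parts again shows that $K^\lambda$ is supported on $O(N_\lambda)$ dyadic annuli. So $\N_E^\lambda$ is dominated by the convolution of $\1_E$ with a function of integral $O(\lambda N_\lambda)$. By \eqref{eq:interp}, \eqref{eq:piece} and $N_\lambda^{s-1}\le D^{1/D}\le2$, we get $\|\N_E^\lambda\|_{s,r}\lesssim LV|E|^{1/s}$. Finally, for a sum of $O(L)$ functions, the union bound for level sets gives $\|\sum h_i\|_{s,r}\lesssim L\sum\|h_i\|_{s,r}$. Hence $\Theta_{T,r}(D)\lesssim L^3V$.

\emph{Lower bound.} Let $D^{-1/r}\le\lambda\lesssim1$. Suppose that $N_0\le D$ annuli, as in the definition of $V$, all have $\nu\ge\lambda$. We show that
\begin{equation}\label{eq:count}
\lambda^rN_0\lesssim L^{r+1}\Theta_{T,r}(D)^r .
\end{equation}
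Summing over the $O(L)$ dyadic values of $\lambda$ then gives $V^r\lesssim1+L^{r+2}\Theta_{T,r}(D)^r$, which suffices.

We first attach to each of the annuli $(a,b)$ a $\mu$-jump with $\mu=c\lambda L^{-1/r}\ge\theta$ such that
\begin{equation}\label{eq:annjump}
\ell(J)\le8b,\qquad|G_J|\ge2^{-CL}|J|,\qquad\ell(P)\ge2^{-CL}a\ \text{ for each exit }P .
\end{equation}
Let $c_2$ be a small constant. There are two cases.

Suppose that $|z_0|^n|K(z_0)|\ge c_2\lambda$ for some $z_0$ with $a\le|z_0|\le4b$. Take a dyadic base $J$ with $|z_0|\le\ell(J)<2|z_0|$, and one exit $P\subseteq J$ of side comparable to $\theta^{1/\delta}\ell(J)$. As the only probe take the cube $B$ of side $|z_0|/2$ concentric with $P+z_0$. Let $\phi_J=\omega|B||P|^{-1}\1_{P+z_0}$, where $|\omega|=1$ and $\omega K(z_0)>0$. On $P$ we have $T^t\phi_J=|B||K(z_0)|+O(\theta)$. Since $\theta$ is much smaller than $\lambda$, this is the required jump.

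Otherwise $|\int_{a<|z|<b}K|\ge\lambda/2$. Take a dyadic $J$ with $b\le\ell(J)<2b$, and let $\cP$ consist of the dyadic cubes with side in $[a,2a)$. For $y\in P\subseteq J$ with $P\in\cP$, the set $(3J\setminus3P)-y$ differs from the annulus $\{a<|z|<b\}$ only where $a\le|z|\le4a$ or $b\le|z|\le4b$. The integral of $|K|$ over that region is $O(c_2\lambda)$. For small $c_2$ we get
\[
\Big|\sum_{P\subseteq J}\langle T\1_P,\1_{3J\setminus3P}\rangle\Big|\ge\tfrac14\lambda|J| .
\]
So for one of the $3^n$ cubes $J'$ that form $3J$, the coefficient in \eqref{eq:Lambda}, with $f=g=u=v=1$, is $\gtrsim\lambda$. Lemma~\ref{lem:decouple} provides a $\mu'$-jump with $\lambda^r|J|\lesssim L(\mu')^r|G_J|$. Hence $\mu'\ge\mu$ if $c$ is small, and \eqref{eq:annjump} holds.

If $N_0\lesssim L$, then \eqref{eq:count} is trivial. Otherwise list the annuli in decreasing order and keep every $(C'L)$-th one, where $C'$ is a large integer. This leaves $N\simeq N_0/L$ annuli, with $NL\le D$. By \eqref{eq:annjump}, the base of each jump has side at most one eighth of that of every exit of the preceding jump. Let $\J_1$ consist of the first jump, with base $R$. Form $\J_{j+1}$ by tiling the exits of $\J_j$ with translates of the base of the next jump. The translated data are again jumps, since $K$ is a convolution kernel.

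This is a tower, and the union $Z$ of its last exits has $|Z|\ge2^{-CNL}|R|$. Proposition~\ref{prop:tower} with $u=1$ and $d=1$ gives $\mu^rN\lesssim L^{r-1}\Theta_{T,r}(D)^r$, which is \eqref{eq:count}.
\end{proof}

\begin{example}\label{ex:lower}
On $\R$, let $K(z)=z^{-1}(1+\log^2|z|)^{-\beta/2}$ with $0<\beta<1$. The kernel is odd, so $V_2(Q)^2\simeq\sum_{j\le Q}j^{-2\beta}$. By Theorem~\ref{thmC}, $\alpha(T)=\max(\frac12,1-\beta)$.

Testing on the indicator of a unit interval gives $\mathfrak n_T(Q)\gtrsim Q^{1-\beta}$. Conversely, cut $K$ smoothly where $|\log|z||=Q$. The central part has $L^1$ norm $O(Q^{1-\beta})$, and the rest is an odd kernel satisfying \eqref{eq:kernel} with constants $O(Q^{-\beta})$. By (F1), $\mathfrak n_T(Q)\lesssim Q^{1-\beta}$. Thus $\gamma(T)=1-\beta$, and the left end of \eqref{eq:range} is attained.
\end{example}

\begin{example}
The cancellation term in $\nu$ cannot be omitted. On $\R$, let $K(z)=|z|^{-1}U'(\log|z|)$, where $U$ is smooth, vanishes for $t\le0$, and equals $\sin(t^{1/3})$ for $t\ge1$. On the $j$-th dyadic annulus we have $|zK(z)|=O(j^{-2/3})$, which is square summable. However, the integral of $K$ has modulus $4$ on infinitely many disjoint annuli. Hence $\alpha(T)=1$.
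\end{example}

\section{Concluding remarks}\label{sec:concl}

In \cite{Ch26}, growth beyond $Q^{1/2}$ is produced by nested chains of Haar coefficients. Towers play that role for general operators. A tower may branch, and a single jump may collect the effect of many scales. The proof of Theorem~\ref{thmA} shows that, up to logarithms, towers for $T$ and $T^t$ are the only source of such growth. The square root of the number of scales in the bounds of \cite{Ch26} corresponds here to \eqref{eq:interp}, which places $L^{1,2}$ halfway between $L^1$ and weak $L^1$.

We have not determined the smallest possible powers of the logarithms in Theorems~\ref{thmA} and~\ref{thmC}. In particular, our results identify the operators with $\alpha(T)=\frac12$, but not those with $\Phi_T(Q)\simeq Q^{1/2}$. They also do not decide the conjecture of \cite{Ch26}, which is an endpoint statement of the latter kind for dyadic paraproducts, whose kernels do not satisfy \eqref{eq:kernel}.

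Some regularity of the kernel is needed for a formula such as \eqref{eq:alpha}. A nontrivial translation preserves every Lorentz norm, yet it is unbounded on $L^2(|x|^{1/2}dx)$. It would be interesting to know what replaces Theorem~\ref{thmA} for Dini kernels and for rough kernels.

\end{document}
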